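\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\L}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\GW}{\mathfrak W}
\newcommand{\GS}{\mathfrak S}
\newcommand{\sm}{\mathsf m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Widom formula for interacting fermions]
{The Widom formula for interacting fermions: adiabatic invariance of the entanglement entropy}
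\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Widom formula, entanglement entropy, Fermi liquids, modular Hamiltonians}
\subjclass[2020]{Primary 81P42, 82B10; Secondary 47B35, 81V74}

\begin{abstract}
We prove the Widom formula for the entanglement entropy, with the free-fermion
coefficient, for interacting ground states on $\Z^d$, $d\ge2$, that are
adiabatically connected to a Fermi sea. This is a form of a conjecture of
B.~Swingle. No spectral gap is assumed. The adiabatic condition follows from a
bound on one imaginary-time correlation function, the inertia per unit volume
of the path of Hamiltonians. We verify this bound, at small fixed coupling, for
all finite-range interactions whose form factors vanish to a sufficiently high
order on the Fermi surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $\L,\Om\subset\R^d$, $d\ge2$, be bounded open sets, and let
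$T_L=\chi_{L\L}\chi_\Om(D)\chi_{L\L}$, $D=-i\nabla$, be the associated
truncated Wiener--Hopf operator. H.~Widom \cite{Wid} conjectured a two-term
formula for $\tr g(T_L)$ as $L\to\infty$, and A.~V.~Sobolev proved it, first for
smooth boundaries \cite{Sob13} and then for piece-wise smooth ones
\cite{Sob15}. Much of the interest in this formula comes from the function
$h(t)=-t\log t-(1-t)\log(1-t)$, for which it reads
\begin{gather}
\tr h(T_L)=\GW(\L,\Om)\,L^{d-1}\log L+o(L^{d-1}\log L),\label{free:eq}\\
\GW(\L,\Om)=\frac1{12(2\pi)^{d-1}}\int_{\p\L}\int_{\p\Om}
|\mathbf n_{\p\L}(x)\cdot\mathbf n_{\p\Om}(\xi)|\,dS_\xi\,dS_x,\label{W:eq}
\end{gather}
where $\mathbf n$ denotes the unit normals. The left-hand side of
\eqref{free:eq} is the entanglement entropy of the region $L\L$ for free
fermions with Fermi sea $\Om$. Formula \eqref{free:eq} was predicted in
\cite{GK} and proved in \cite{LSS}. Recent work weakens the regularity
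assumptions (see \cite{KD} and the references there) and treats spectral
projections of Schr\"odinger operators \cite{DL}, \cite{MZ}. In all these papers
the particles do not interact.

B.~Swingle \cite{Sw} conjectured that \eqref{free:eq} survives interactions:
in a Fermi liquid the leading term should be determined by the Fermi surface
alone. The conjecture is supported by bosonization \cite{DSY}, and its
analogue for R\'enyi entropies has been tested numerically \cite{MT},
\cite{MM}. We know of no published proof for an interacting ground state in
infinite volume at fixed coupling, apart from images of a Fermi sea under local
unitary transformations. There are two obstacles. First, the entropy is no longer
a trace on the one-particle space, and comparison with a quasi-free state gives
in general only an upper bound of order $L^d$. Second, the general results on
area laws, such as their stability within a phase \cite{AMV} or the recent
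two-dimensional theorem \cite{OA}, require a spectral gap.

Landau characterized a Fermi liquid as a state reached from a Fermi sea by
switching on the interaction adiabatically. We give this notion a quantitative
meaning and prove that it implies the Widom formula, both the upper and the
lower bound (Theorem~\ref{main:thm}). The adiabatic condition follows from a
bound on a single correlation function (Theorem~\ref{inertia:thm}). We prove
this bound for an infinite-dimensional family of interacting Hamiltonians, for
which the Widom formula therefore holds unconditionally
(Theorem~\ref{model:thm}). We do not prove it for interactions that remain
non-zero on the Fermi surface, such as the Hubbard interaction; see
Remark~\ref{scope:rem}.

The argument rests on the modular Hamiltonians $K_X=-\log\rho_X$, where
$\rho_X$ is the reduced state of a set $X$. Along a path of states the entropy
of $X$ changes at the rate $\tr(\dot\rho_XK_X)$. We show that the excitation
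created by $K_X$ has energy at most of the order of the boundary of $X$, and
that nested sets create almost orthogonal excitations. An average of $K_X$ over
a nested family thus costs very little energy, and a Cauchy--Schwarz inequality
turns this into a bound on the averaged rate, with no use of a gap. Strong
subadditivity then removes the average. This last step cuts the domain into
pieces with edges, so the piece-wise smooth theory of \cite{Sob15} is needed
even for smooth $\L$.

Several ingredients have precedents. Differentiating the entropy along a path
is the strategy of \cite{AMV}. Fluctuations of $K_X$ in gapped systems were
bounded in terms of the boundary in \cite{AHS}. Lemma~\ref{bog:lem} is a variant
of Bogoliubov's inequality, cf.~\cite{DLS}, and the combination of strong
subadditivity with symmetry follows the spirit of \cite{Cas}.

\section{Main results}

We consider $q$ fermionic modes $\psi_{x,\sigma}$, $\sigma=1,\dots,q$, at each
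site $x\in\Z^d$, $d\ge2$. The modes in a finite set $X$ generate a matrix algebra
$\CA(X)$, and $\tau_x$ denotes translation by $x$. Elements of these algebras
are called local, and an \emph{observable} is an even self-adjoint local
operator. All states on $\Z^d$ are assumed to be even and translation invariant.
If $\rho_X$ is the density matrix of a state $\om$ on $\CA(X)$, we put
$S_\om(X)=-\tr\rho_X\log\rho_X$. For bounded $G\subset\R^d$ we write
$S_\om(G)=S_\om(G\cap\Z^d)$. Let $Q_L=\{1,\dots,L\}^d$.

A \emph{monomial} is a self-adjoint unitary which, up to a phase, is a product of
Majorana operators $\psi_{x,\sigma}+\psi_{x,\sigma}^*$,
$i(\psi_{x,\sigma}-\psi^*_{x,\sigma})$. Choose one representative
$\gamma_\alpha$ of each non-constant even monomial modulo translations and
sign, and a smallest connected set $Z_\alpha\subset\Z^d$ with
$\gamma_\alpha\in\CA(Z_\alpha)$. A \emph{Hamiltonian} is a formal sum
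\begin{equation}\label{H:eq}
H=\sum_{x\in\Z^d}\sum_\alpha J_\alpha\tau_x(\gamma_\alpha),\qquad J_\alpha\in\R,\qquad
\|H\|:=\sum_\alpha|J_\alpha|\,|Z_\alpha|^2<\infty .
\end{equation}
Additive constants are ignored. This class contains all finite-range
interactions, and all hopping terms with a finite second moment. A state $\om$
is a \emph{ground state} of $H$ if $\om(a^*[H,a])\ge0$ for all local $a$. Ground
states are stationary, so that
\begin{equation*}
\CD(a,b)=\om([a,[H,b]])
\end{equation*}
is a symmetric non-negative form on observables. Its value per unit volume is
\begin{equation*}
\CE(a)=\sum_{x\in\Z^d}\CD(a,\tau_xa).
\end{equation*}
The series converges absolutely, since the translates of $\gamma_\alpha$ give
rise to at most $C_a|Z_\alpha|^2$ non-zero double commutators.

Throughout, ``smooth'' means of class $C^r$ with $r=\max(3,d-1)$. Let
$\Om\subset\T^d=\R^d/2\pi\Z^d$ be an open set with smooth boundary. The
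\emph{Fermi sea} $\om_\Om$ is the gauge invariant quasi-free state with
\begin{equation*}
\om_\Om(\psi^*_{y,\sigma'}\psi_{x,\sigma})
=\delta_{\sigma\sigma'}(2\pi)^{-d}\int_\Om e^{i(x-y)\cdot\xi}\,d\xi .
\end{equation*}
The coefficient $\GW(\L,\Om)$ is still defined by \eqref{W:eq}.

\begin{defn}\label{path:def}
\begin{enumerate}
\item A \emph{path of ground states} is a family $(H_s,\om_s)$, $0\le s\le1$,
such that $\om_s$ is a ground state of $H_s$, $\sup_s\|H_s\|<\infty$, and
$s\mapsto\om_s(a)$ is absolutely continuous for each local $a$.
\item The path has \emph{length at most $\ell(L)$ at scale $L$} if there is a
function $v_L\ge0$ with $\int_0^1v_L\,ds\le\ell(L)$ such that, for a.e.\ $s$,
\begin{equation}\label{speed:eq}
|\dot\om_s(a)|\le v_L(s)\,\CE_s(a)^{1/2}\quad\text{for all observables }a\in\CA(Q_L).
\end{equation}
Here the dot is $\p/\p s$, and $\CE_s$ is the form associated with $(H_s,\om_s)$.
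\item A state is \emph{adiabatically connected} to $\om_\Om$ if it is the end
point $\om_1$ of a path with $\om_0=\om_\Om$ and $\ell(L)=o(\log L)$.
\end{enumerate}
\end{defn}

Our principal result is as follows.

\begin{thm}\label{main:thm}
Let $\om$ be adiabatically connected to the Fermi sea $\om_\Om$. Let
$\L\subset\R^d$ be a bounded domain with smooth boundary, or a bounded open
convex polytope. Then
\begin{equation}\label{main:eq}
S_\om(L\L)=q\,\GW(\L,\Om)\,L^{d-1}\log L+o(L^{d-1}\log L),\qquad L\to\infty .
\end{equation}
\end{thm}

The length of a path is controlled by a standard response coefficient. Let
$H_s$ be continuously differentiable in the norm \eqref{H:eq}. We place $H_s$ on
the discrete torus $\Z^d/N\Z^d$ by keeping the terms with $|Z_\alpha|<N$, and we
denote by $\langle\,\cdot\,\rangle$ its Gibbs state at inverse temperature
$\beta$. For self-adjoint $B$ put $B(t)=e^{tH_s}Be^{-tH_s}$ and
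\begin{equation*}
\Pi_B(\nu)=N^{-d}\int_0^\beta\cos(\nu t)\,\langle B(t);B\rangle\,dt,
\qquad\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle .
\end{equation*}
Thus $\Pi_B(0)$ is the static susceptibility of $B$. The \emph{inertia} of the
path is
\begin{equation}\label{m:eq}
\sm(s;N,\beta)=\nu^{-2}\bigl(\Pi_{\dot H_s}(0)-\Pi_{\dot H_s}(\nu)\bigr),\qquad\nu=2\pi/\beta .
\end{equation}
For a real continuous function $\varepsilon$ on $\T^d$ we write
$H_\varepsilon=\sum_{x,\sigma}\psi_{x,\sigma}^*(\varepsilon(D)\psi)_{x,\sigma}$.

\begin{thm}\label{inertia:thm}
Let $N_j,\beta_j\to\infty$, and suppose that along this sequence
\begin{enumerate}
\item $\sm(s;N_j,\beta_j)\le M$ for all $s$ and $j$;
\item for each observable $a$, the sum $A=\sum_x\tau_xa$ over the torus satisfies
$\Pi_A(0)=o(\beta_j^2)$, uniformly in $s$.
\end{enumerate}
Then each limit point $\om$ of the Gibbs states of $H_1$ is the end point of a
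path of ground states of length at most $\sqrt M$ at all scales, starting at a
limit point of the Gibbs states of $H_0$. In particular, if
$H_0=H_\varepsilon$, $\Om=\{\varepsilon<0\}$ and
$\p\Om=\{\varepsilon=0\}$ is smooth, then $\om$ satisfies \eqref{main:eq}.

Condition \textup{(2)} is automatic if $\beta_j/N_j^d\to\infty$.
\end{thm}

For the following models no hypothesis is left to check.

\begin{thm}\label{model:thm}
Let $\varepsilon$ be a real trigonometric polynomial with $\nabla\varepsilon\ne0$
on $\{\varepsilon=0\}$, and let $\Om=\{\varepsilon<0\}$. Let $k$ be an integer
with $4k>d+5$, and put $\phi=\varepsilon(D)^k\psi$. Let $v$ be any even
self-adjoint polynomial in finitely many of the operators
$\phi_{x,\sigma},\phi^*_{x,\sigma}$, and let $V=\sum_x\tau_x(v)$. Then there is
$\lambda_0>0$ such that for $|\lambda|\le\lambda_0$ every limit point of the
Gibbs states of $H_\varepsilon+\lambda V$, as $N\to\infty$ and
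$\beta/N^d\to\infty$, is a ground state and satisfies \eqref{main:eq}.
\end{thm}

An example is the Hubbard interaction with a form factor,
$v=\phi^*_{0,1}\phi_{0,1}\phi^*_{0,2}\phi_{0,2}$, with $k=2$ for $d=2$ and $k=3$
for $d=3$.

The main step towards Theorem~\ref{main:thm} is an inequality valid for
arbitrary paths. We call $X_1\subset X_2\subset\dots\subset X_n$ a \emph{chain}
if each $X_{j+1}$ contains all nearest neighbours of the sites of $X_j$.

\begin{thm}\label{chain:thm}
Suppose that a path of ground states has length at most $\ell(L)$ at scale $L$.
Then for every chain in $Q_L$,
\begin{equation}\label{chain:eq}
\sum_{j=1}^n|S_{\om_1}(X_j)-S_{\om_0}(X_j)|\le C\sup_s\|H_s\|^{1/2}\,\ell(L)\,L^d,
\end{equation}
where $C$ is an absolute constant.
\end{thm}

A chain of concentric cubes has about $L/2$ members. So, on average over such
cubes, a path of finite length changes the entropy by $O(L^{d-1})$, whether or
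not it is gapped.

\begin{rem}\label{scope:rem}
Let $E_0<E_1\le\dots$ and $\Psi_0,\Psi_1,\dots$ be the eigenvalues and
eigenvectors of $H_s$ on a fixed torus, the lowest eigenvalue being simple. By
\eqref{mspec:eq} below, as $\beta\to\infty$ the inertia tends to the cranking
mass of Inglis \cite{Ing},
\begin{equation*}
\frac2{N^d}\sum_{n\ge1}\frac{|(\Psi_n,\dot H_s\Psi_0)|^2}{(E_n-E_0)^3}.
\end{equation*}
Hence condition (1) asks, in essence, that the spectral density of $\dot H_s$
per unit volume be $O(E^{2+\delta})$ at small energies $E$, for some $\delta>0$.

The rest of this remark is heuristic and is not used below. Suppose that the
interaction is switched on together with a hopping counterterm which holds the
Fermi surface fixed. (This is why \eqref{H:eq} allows infinite range.) In
Landau's theory $\dot H_s$ then creates at least two particle--hole pairs, and
the phase space for this is of order $E^3$, up to logarithms. So condition (1)
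is expected to hold in a generic Fermi liquid, with a power of $E$ to spare.
Proving it for the Fermi liquid constructed in \cite{FKT} remains open. In
Theorem~\ref{model:thm} we avoid the multi-scale analysis of that construction
at the price of interactions which vanish on the Fermi surface.
\end{rem}

\section{Auxiliary results}

\subsection{Coverings by boxes}
A set function $\sigma$ with $\sigma(\varnothing)=0$ is \emph{strongly
subadditive} if $\sigma(A\cup B)+\sigma(A\cap B)\le\sigma(A)+\sigma(B)$. The
entropy of a fermionic state has this property \cite{AM}. Let $B_1,\dots,B_n$ be
open boxes, with edges parallel to the axes, which cover $\overline\L$. Put
$U_0=\varnothing$ and $U_k=B_1\cup\dots\cup B_k$. Apply strong subadditivity to
the pairs $\L\cap U_{k-1}$, $\L\cap B_k$ and to the pairs $\L\cup U_{k-1}$,
$B_k$. Summing over $k$ we obtain
\begin{equation}\label{cover:eq}
\begin{split}
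\sigma(\L)&\le\sum_{k=1}^n\bigl[\sigma(\L\cap B_k)-\sigma(\L\cap U_{k-1}\cap B_k)\bigr],\\
\sigma(\L)&\ge\sigma(U_n)+\sum_{k=1}^n\bigl[\sigma\bigl((\L\cup U_{k-1})\cap B_k\bigr)-\sigma(B_k)\bigr].
\end{split}
\end{equation}
The sets on the right-hand sides will be called \emph{pieces}. Each piece other
than $U_n$ lies in one box.

Let $\L$ be as in Theorem~\ref{main:thm}. We call the boxes \emph{generic} if
their faces span distinct hyperplanes, and every intersection of these
hyperplanes is transversal to $\p\L$. For a polytope this means transversal to
its faces of all dimensions. By Sard's theorem, applied to the coordinate
projections of $\p\L$, almost every position of the faces is generic.

\begin{lem}\label{generic:lem}
For generic boxes every non-empty piece is a Lipschitz, piece-wise smooth open
set in the sense of \cite[Definition 2.1]{Sob15}. If
$\sigma(G)=\int_{\p G}w(\mathbf n_{\p G})\,dS$ with a continuous function $w$,
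then both relations \eqref{cover:eq} are equalities. The same holds for an open
set with smooth boundary in $\T^d$ and boxes covering $\T^d$, in which case
$U_n=\T^d$.
\end{lem}

\begin{proof}
Let $z$ be a boundary point of a piece $G$. The hyperplanes through $z$ are
orthogonal to distinct coordinate axes, say those with indices in $I$. If
$z\in\p\L$, then by transversality the tangent space at $z$ to $\p\L$ (or to the
smallest face containing $z$) projects onto $\R^I$. Hence there is a vector
which points strictly into $\L$, if $z\in\p\L$, and strictly to the inner side
of each of these hyperplanes. With respect to this direction, $G$ is near $z$ a
combination of unions and intersections of epigraphs of smooth functions. So $G$
is the epigraph of a function formed from them by maxima and minima. This
function is Lipschitz, and it is smooth away from the transversal intersections
of the graphs.

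The relations \eqref{cover:eq} are identities when $\sigma(G)=\chi_G(x)$. Almost
every point of $\p\L\cup\bigcup_k\p B_k$ lies on exactly one of these
boundaries. When we cross that boundary inwards, each $\chi_G$ jumps by $1$ or
by $0$, according to whether or not the point is on $\p G$. Integrating these
jumps against $w$ gives the equalities. All these arguments are local, so they
apply on $\T^d$.
\end{proof}

\subsection{The free gas}
We use the Widom formula in the following form.

\begin{prop}\label{sob:prop}
Let $\L,\Om\subset\R^d$ be bounded Lipschitz open sets, with $\L$ piece-wise
$C^1$ and $\Om$ piece-wise $C^3$. Then \eqref{free:eq} holds.
\end{prop}

The formula for polynomials is \cite[Theorem 2.4]{Sob15}. For the passage to the
function $h$ see \cite{LSS} and \cite{Sob17}. We now transfer it to the lattice.

\begin{lem}\label{lattice:lem}
Let $G\subset\R^d$ be a bounded Lipschitz, piece-wise $C^1$ open set, and let
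$\Om\subset\T^d$ be open with smooth boundary. Then
\[
S_{\om_\Om}(LG)=q\,\GW(G,\Om)L^{d-1}\log L+o(L^{d-1}\log L).
\]
\end{lem}

\begin{proof}
Let $X=LG\cap\Z^d$. For $O\subset\T^d$ let $P_O=\chi_O(D)$ on $\ell^2(\Z^d)$ and
$\sigma(O)=\tr h(P_O\chi_XP_O)$. Then $S_{\om_\Om}(X)=q\sigma(\Om)$ and
$\sigma(\T^d)=0$. The function $\sigma$ is strongly subadditive. Indeed,
$\sigma(O)$ is the entropy of the modes in the range of $P_O$ in the quasi-free
state with one-particle density matrix $\chi_X$, and only finitely many modes
are involved because $\chi_X$ has finite rank. Apply \eqref{cover:eq} and
Lemma~\ref{generic:lem} to a generic covering of $\T^d$ by boxes with sides less
than $1$. This reduces the claim to the asymptotics of $\sigma(O)$ for a
Lipschitz, piece-wise smooth set $O$ lying in one such box. We regard $O$ as a
subset of $\R^d$, and we put $P=\chi_O(D)$ on $L^2(\R^d)$.

Choose a real Schwartz function $\varphi$ such that
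$\int\varphi(y)e^{-iy\cdot\xi}dy$ equals $1$ on $[-1,1]^d$ and is supported in
$(-2\pi,2\pi)^d$. Put $m=\sum_{x\in X}\varphi(\,\cdot-x)$. In the Fourier
representation both $T'=PmP$ and $P_O\chi_XP_O$ have the kernel
$(2\pi)^{-d}\sum_{x\in X}e^{-ix\cdot(\xi-\xi')}$ on $O\times O$. Hence
$\sigma(O)=\tr h(T')$. By Poisson summation
$\sum_{x\in\Z^d}\varphi(\,\cdot-x)=1$, so $m-\chi_{LG}$ decays faster than any
power of the distance to $\p(LG)$, uniformly in $L$. For a unit cube $Q$ the
operator $\chi_QP$ is trace class, with a norm independent of the position of
$Q$. Put $T=P\chi_{LG}P$. The triangle inequality for
$\|\cdot\|_{\GS_{1/2}}^{1/2}$, applied to a tiling by unit cubes, gives
\[
\|T'-T\|_{\GS_{1/2}}^{1/2}\le\sum_Q\|\chi_QP\|_{\GS_1}\sup_Q|m-\chi_{LG}|^{1/2}\le CL^{d-1}.
\]
The difference $\zeta$ of the eigenvalue counting functions of $T'$ and $T$
satisfies $\|\zeta\|_{L^2}\le\|T'-T\|_{\GS_{1/2}}^{1/2}$, see \cite{CHN}. Since
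$h'\in L^2(0,1)$, it follows that
$\tr h(T')-\tr h(T)=\int_0^1h'\zeta\,dt=O(L^{d-1})$. Finally, $T$ has the same
non-zero eigenvalues as $\chi_{LG}P\chi_{LG}$, so Proposition~\ref{sob:prop}
applies.
\end{proof}

\subsection{Bounds for modular Hamiltonians}
In this subsection $\om$ is an arbitrary even state. Fix $\epsilon>0$ and put
\[
K_X=-\log(\rho_X+\epsilon)\in\CA(X).
\]
This operator is even, so it commutes with all local operators supported outside
$X$. None of the constants below depends on $\epsilon$, $\om$ or the sets
involved. We write $\ad_K(a)=[K,a]$.

\begin{lem}\label{mod:lem}
Let $\om'$ be a state which coincides with $\om$ on $\CA(X)$. Let $a\in\CA(X)$,
and let $b$ be a local operator commuting with $\CA(X)$. Then
\[
|\om'(\ad_{K_X}^4(a)\,b)|\le C\|a\|\,\|b\|.
\]
\end{lem}

Here $\om'$ need not be translation invariant.

\begin{proof}
Splitting $b$ into four parts, we may assume that $0\le b\le1$. Then
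$\om'(\,\cdot\,b)$ is a positive functional on $\CA(X)$ dominated by $\om$. Its
density is therefore $\rho_X^{1/2}c\rho_X^{1/2}$ with $0\le c\le1$. Let $p_i$ and
$\kappa_i=-\log(p_i+\epsilon)$ be the eigenvalues of $\rho_X$ and $K_X$. In a
common eigenbasis,
\[
\om'(\ad_{K_X}^4(a)\,b)=\sum_{i,j}\sqrt{p_ip_j}\,(\kappa_i-\kappa_j)^4a_{ij}c_{ji}.
\]
Only terms with $p_i,p_j>0$ contribute. For these put $u=\log(p_i/p_j)$. Then
$|\kappa_i-\kappa_j|\le|u|$, and so
\[
\sqrt{p_ip_j}\,(\kappa_i-\kappa_j)^4\le(p_i+p_j)\frac{u^4}{2\cosh(u/2)}\le C(p_i+p_j).
\]
By the Cauchy--Schwarz inequality, the sum of $|a_{ij}||c_{ji}|$ over either
index is at most $\|a\|$. Since $\sum_ip_i=1$, the lemma follows.
\end{proof}

We say that a set $Z$ \emph{splits} $X$ if it meets both $X$ and its complement.

\begin{lem}\label{cross:lem}
Let $X,Y$ be finite sets with $X\subset Y$ or $X\cap Y=\varnothing$, and let
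$\gamma\in\CA(Z)$ be an even monomial. Then
\[
|\om([K_Y,[\gamma,K_X]])|\le C
\]
with an absolute constant $C$. The left-hand side vanishes unless $Z$ splits both
$X$ and $Y$.
\end{lem}

\begin{proof}
If $Z\cap X=\varnothing$, then $[\gamma,K_X]=0$. If $X\subset Y$ and
$Z\subset Y$, then $[\gamma,K_X]\in\CA(Y)$, and the expectation vanishes because
$K_Y$ commutes with $\rho_Y$. If $X$ and $Z$ are both disjoint from $Y$, then
$[\gamma,K_X]$ commutes with $K_Y$. In all other cases $Z$ splits both sets.

To prove the bound, put $\theta^X_t(a)=e^{itK_X}ae^{-itK_X}$ and
\[
F(t,u)=\om\bigl(\theta^Y_u\theta^X_t(\gamma)\bigr).
\]
The quantity to be estimated is $\p_t\p_uF(0,0)$. Clearly $|F|\le1$. We claim
that $|\p_t^4F|+|\p_u^4F|\le C$ on $\R^2$.

For any finite set $W$ we can write $\gamma=a_Wb_W$ with unitaries $a_W\in\CA(W)$
and $b_W$ commuting with $\CA(W)$. To do so, separate the factors of $\gamma$
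inside and outside $W$. If the two products are odd, insert between them the
square of the parity operator of $W$.

The state $\om'=\om\circ\theta^Y_u$ coincides with $\om$ on $\CA(X)$. For
$X\subset Y$ this holds because $K_Y$ commutes with $\rho_Y$, and for disjoint
sets because $K_Y$ commutes with $\CA(X)$. Hence
$\p_t^4F=\om'\bigl(\ad^4_{K_X}(\theta^X_ta_X)\,b_X\bigr)$ is bounded by
Lemma~\ref{mod:lem}.

Next, $\theta^X_t(\gamma)$ equals $\theta^X_t(a_Y)\,b_Y$ if $X\subset Y$, and
$a_Y\,\theta_t^X(b_Y)$ if $X\cap Y=\varnothing$. In both cases it is the product
of a unitary in $\CA(Y)$ and a unitary commuting with $\CA(Y)$. So
Lemma~\ref{mod:lem}, applied to the set $Y$, bounds $\p_u^4F$. This proves the
claim.

The function $F$ is a finite sum of exponentials $e^{i(t\zeta+u\eta)}$ with real
$\zeta,\eta$. Therefore
\[
\p_t\p_uF=f*(F+\p_t^4F+\p_u^4F),\qquad
\hat f(\zeta,\eta)=-\frac{\zeta\eta}{1+\zeta^4+\eta^4}.
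\]
Since $\hat f$ belongs to the Sobolev space $H^2(\R^2)$, we have
$f\in L^1(\R^2)$. The required bound follows.
\end{proof}

\subsection{Bounds for Gibbs states}
Here we work on a fixed discrete torus, in the notation of \eqref{m:eq}.

\begin{lem}\label{bog:lem}
Let $a$ be an observable and $A=\sum_x\tau_xa$. Then, with $\nu=2\pi/\beta$,
\begin{equation}\label{bog:eq}
|\p_s\langle a\rangle|^2\le\sm\,\bigl(N^{-d}\langle[A,[H_s,A]]\rangle+\nu^2\Pi_A(0)\bigr).
\end{equation}
Moreover, $\Pi_A(0)\le\beta N^d\|a\|^2$.
\end{lem}

\begin{proof}
Let $E_m$ be the eigenvalues of $H_s$ and $p_m$ their Gibbs weights. Put
$E_{mn}=E_m-E_n$ and $w_{mn}=(p_n-p_m)/E_{mn}$, with $w_{mn}=\beta p_m$ if
$E_{mn}=0$. Then $0\le w_{mn}\le\beta(p_m+p_n)/2$. Denote by $B_{mn}$ the matrix
elements of $B-\langle B\rangle$. Integration in $t$ gives
\[
\Pi_B(0)=N^{-d}\sum_{m,n}w_{mn}|B_{mn}|^2,\qquad
\Pi_B(\nu)=N^{-d}\sum_{m,n}w_{mn}|B_{mn}|^2\frac{E_{mn}^2}{E_{mn}^2+\nu^2}.
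\]
The first formula implies the bound on $\Pi_A(0)$. Taking $B=W:=\dot H_s$ we get
\begin{equation}\label{mspec:eq}
\sm=N^{-d}\sum_{m,n}w_{mn}\frac{|W_{mn}|^2}{E_{mn}^2+\nu^2}.
\end{equation}
By translation invariance and Duhamel's formula,
\[
\p_s\langle a\rangle=N^{-d}\p_s\langle A\rangle=-N^{-d}\sum_{m,n}w_{mn}W_{mn}A_{nm}.
\]
Now apply the Cauchy--Schwarz inequality with the weight $E_{mn}^2+\nu^2$, and
use the identity $\sum_{m,n}w_{mn}E_{mn}^2|A_{mn}|^2=\langle[A,[H_s,A]]\rangle$.
\end{proof}

For Theorem~\ref{model:thm} we also need the standard tree estimate. In it,
$\langle\,\cdot\,\rangle_0$ and the imaginary-time evolution refer to
$H_\varepsilon$, and $\mathsf T$ denotes time ordering.

\begin{prop}\label{tree:prop}
Let $m_1,\dots,m_n$, $n\ge2$, be normally ordered products of the operators
$\phi,\phi^*$, of even degrees at most $p$. Let $t_1,\dots,t_n\in[0,\beta)$ be
distinct. Let $g_{ij}$ be the sum of the moduli of all time-ordered two-point
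functions between a factor of $m_i(t_i)$ and a factor of $m_j(t_j)$. Then the
truncated expectation satisfies
\[
|\langle\mathsf T\,m_1(t_1);\dots;m_n(t_n)\rangle_0|\le\kappa^{pn}\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}g_{ij}.
\]
The sum is over the trees on $\{1,\dots,n\}$, and $\kappa$ depends only on
$\max|\varepsilon|^k$, not on $N$ or $\beta$.
\end{prop}

This is the Brydges--Battle--Federbush formula, see \cite[Appendix A]{GM}, with
the determinants estimated by \cite[Theorem 2.4]{PS}.

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{chain:thm}}
The following bound concerns a single ground state.

\begin{lem}\label{energy:lem}
Let $\om$ be a ground state of $H$, let $X_1\subset\dots\subset X_n$ be a chain
in $Q_L$, and let $a=\sum_jc_jK_{X_j}$ with $c_j\in[-1,1]$. Then
$\CE(a)\le C\|H\|L^{2d}$, with an absolute constant $C$.
\end{lem}

\begin{proof}
The function $f(x)=\CD(a,\tau_xa)$ on $\Z^d$ is summable. It is positive
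definite, because $\CD$ is non-negative and translation invariant. Hence
$\hat f(\xi)=\sum_xf(x)e^{-ix\cdot\xi}\ge0$. By Poisson summation,
\begin{equation}\label{poisson:eq}
\CE(a)=\hat f(0)\le\sum_{\xi\in(2\pi/L)\Z^d/2\pi\Z^d}\hat f(\xi)=L^d\sum_{x\in L\Z^d}f(x).
\end{equation}
Thus we only have to consider the family $\mathcal F$ of the sets $X_j+x$,
$x\in L\Z^d$. Any two of them are nested or disjoint, and
$\tau_xK_{X_j}=K_{X_j+x}$. For a finite set $Z$, let $n(Z)$ be the number of
members of $\mathcal F$ split by $Z$, and let $n_0(Z)$ be the number of sets
$X_1,\dots,X_n$ split by $Z$. By Lemma~\ref{cross:lem} and the symmetry of $\CD$,
\begin{equation}\label{count:eq}
\sum_{x\in L\Z^d}|f(x)|\le C\sum_\alpha|J_\alpha|\sum_{y\in\Z^d}n_0(Z_\alpha+y)\,n(Z_\alpha+y).
\end{equation}

Let $z,z'$ be nearest neighbours. By the definition of a chain, at most one
member of $\mathcal F$ contains $z$ but not $z'$. So the edge $\{z,z'\}$ splits
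at most two members of $\mathcal F$. Its translates split one of the sets
$X_1,\dots,X_n$ at most $2L^d$ times in total, since one of its ends must then
lie in $Q_L$. A set split by the connected set $Z_\alpha$ is split by one of the
$|Z_\alpha|-1$ edges of a spanning tree of $Z_\alpha$. Consequently
\[
n(Z_\alpha+y)\le2|Z_\alpha|,\qquad\sum_yn_0(Z_\alpha+y)\le2|Z_\alpha|L^d .
\]
So the right-hand side of \eqref{count:eq} is at most $4C\|H\|L^d$. Together with
\eqref{poisson:eq} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain:thm}]
Let $\rho_X(s)$ and $K_X(s)$ correspond to $\om_s$, and put
\[
S^\epsilon_s(X)=-\tr\bigl[(\rho_X(s)+\epsilon)\log(\rho_X(s)+\epsilon)\bigr].
\]
This function of $s$ is absolutely continuous. Since $\tr\dot\rho_X=0$, its
derivative is $\tr(\dot\rho_XK_X)=\dot\om_s(K_X)$. For a given $s$ let $c_j$ be
the sign of $\p_sS^\epsilon_s(X_j)$, and let $a=\sum_jc_jK_{X_j}(s)$. By
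\eqref{speed:eq} and Lemma~\ref{energy:lem}, for a.e.\ $s$,
\[
\sum_j|\p_sS_s^\epsilon(X_j)|=\dot\om_s(a)\le C\,v_L(s)\|H_s\|^{1/2}L^d .
\]
It remains to integrate in $s$ and let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main:thm}}
Let $(H_s,\om_s)$ be a path with $\om_0=\om_\Om$, $\om_1=\om$ and
$\ell(L)=o(\log L)$. Put $\delta(G)=S_{\om_1}(G)-S_{\om_0}(G)$. In this
subsection constants may depend on $\L$ and on the path.

Each point of $\overline\L$ has a neighbourhood $W$ and a vector $e\in\Z^d$ such
that, for all large $L$,
\begin{equation}\label{cone:eq}
x\in L(\L\cap W),\ \ |y|\le1\quad\Longrightarrow\quad x+e+y\in L\L .
\end{equation}
At an interior point take $e=0$. At a boundary point take a long lattice vector
inside an interior cone. Cover $\overline\L$ by finitely many open boxes $B_k$,
each with closure contained in one such neighbourhood $W_k$. Let $B_k(u)$ be
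obtained from $B_k$ by moving every face outwards by $u$. Fix $u_0>0$ so small
that $B_k(u_0)\subset W_k$ for all $k$. By Fubini's theorem, after a small change
of the boxes we may assume that the family $\{B_k(u)\}$ is generic for a.e.\
$u\in[0,u_0]$.

\begin{lem}\label{piece:lem}
Let $G(u)$ be any of the pieces in \eqref{cover:eq} formed with the boxes
$B_k(u)$. Then
\[
\int_0^{u_0}|\delta(LG(u))|\,du=o(L^{d-1}\log L),\qquad L\to\infty .
\]
\end{lem}

\begin{proof}
If $G(u)=U_n(u)$, put $e=0$. Otherwise $G(u)\subset B_k(u)\subset W_k$ for some
$k$, and we take the vector $e$ associated with $W_k$. Let $R=|e|+1$. The set
$G(u)$ is formed from $\L$ and the boxes by unions and intersections only. The
dilated box $LB_i(u+R/L)$ contains every translate of $LB_i(u)$ by a vector of
length at most $R$. Together with \eqref{cone:eq} this gives
\[
LG(u)+e+y\subset LG(u+R/L),\qquad|y|\le1 .
\]
Hence, for each $u\in[0,R/L)$, the sets
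\[
X_j=\bigl(LG(u+jR/L)\cap\Z^d\bigr)-je,\qquad j\ge0,\quad u+jR/L\le u_0,
\]
form a chain. It lies in a translate of $Q_{L'}$, where $L'=\lceil CL\rceil$.
The states are translation invariant, so
$\delta(X_j)=\delta(LG(u+jR/L))$. By Theorem~\ref{chain:thm},
\[
\sum_j|\delta(LG(u+jR/L))|\le C\,\ell(L')L^d .
\]
Integrating over $u\in[0,R/L)$, we see that the integral in the lemma is at most
$C\ell(L')L^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
The set function
\[
\sigma_L(G)=\frac{S_\om(LG)}{L^{d-1}\log L}
\]
is strongly subadditive. By Lemmas~\ref{generic:lem} and \ref{lattice:lem}, for
every piece and a.e.\ $u$,
\[
\frac{S_{\om_\Om}(LG(u))}{L^{d-1}\log L}\to q\,\GW(G(u),\Om).
\]
In view of Lemma~\ref{piece:lem}, the difference
$\sigma_L(G(u))-q\GW(G(u),\Om)$ tends to zero in measure on $[0,u_0]$. There are
finitely many pieces. So we can choose $u=u(L)$, with generic boxes $B_k(u)$, in
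such a way that all these differences tend to zero.

Now apply \eqref{cover:eq} to $\sigma_L$ with the boxes $B_k(u(L))$. Up to
$o(1)$, the right-hand sides are the same as for the set function
$q\GW(\,\cdot\,,\Om)$. By Lemma~\ref{generic:lem} the latter are both equal to
$q\GW(\L,\Om)$. Hence $\sigma_L(\L)\to q\GW(\L,\Om)$, which is \eqref{main:eq}.
\end{proof}

\subsection{Proof of Theorems \ref{inertia:thm} and \ref{model:thm}}

\begin{proof}[Proof of Theorem \ref{inertia:thm}]
Denote the Gibbs states by $\langle\,\cdot\,\rangle_{j,s}$. Passing to a
subsequence, we may assume that $\langle\,\cdot\,\rangle_{j,1}\to\om$. For an
observable $a$ put
\[
\CE_{j,s}(a)=N_j^{-d}\langle[A,[H_s,A]]\rangle_{j,s}=\sum_x\langle[a,[H_s,\tau_xa]]\rangle_{j,s}.
\]
The translates of $\gamma_\alpha$ contribute at most
$C_a|J_\alpha(s)||Z_\alpha|^2$ to this sum. So $\CE_{j,s}(a)$ is bounded uniformly
in $j$ and $s$. By Lemma~\ref{bog:lem} and conditions (1), (2),
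\begin{equation}\label{lip:eq}
|\p_s\langle a\rangle_{j,s}|^2\le M\,\CE_{j,s}(a)+o(1),\qquad j\to\infty,
\end{equation}
uniformly in $s$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a
further subsequence converges, for all $s$, to even translation invariant states
$\om_s$. The functions $s\mapsto\om_s(a)$ are Lipschitz, and $\om_1=\om$.

Each $\om_s$ is a ground state of $H_s$. Indeed, for local $b$ the
energy--entropy inequality for Gibbs states gives
\[
\beta\langle b^*[H_s,b]\rangle\ge\langle b^*b\rangle\log\frac{\langle b^*b\rangle}{\langle bb^*\rangle}\ge-\|b\|^2,
\]
and we can let $j\to\infty$. By dominated convergence
$\CE_{j,s}(a)\to\CE_s(a)$, and $\CE_s(a)$ is continuous in $s$. Integrating the
bound \eqref{lip:eq} and passing to the limit, we get
\[
|\om_{s''}(a)-\om_{s'}(a)|\le\sqrt M\int_{s'}^{s''}\CE_s(a)^{1/2}\,ds,\qquad s'<s''.
\]
So \eqref{speed:eq} holds with $v_L=\sqrt M$ at each point where the restriction
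of $\om_s$ to $\CA(Q_L)$ is differentiable.

If $H_0=H_\varepsilon$, the Gibbs states at $s=0$ are quasi-free. Their
occupation numbers converge to $\chi_\Om$ locally uniformly outside the null set
$\p\Om$. Hence $\om_0=\om_\Om$, and Theorem~\ref{main:thm} applies. The last
statement of the theorem follows from the bound on $\Pi_A(0)$ in
Lemma~\ref{bog:lem}.
\end{proof}

For Theorem~\ref{model:thm} we need the decay of the propagator of the field
$\phi$. Up to a sign, and the spin factor $\delta_{\sigma\sigma'}$, its
time-ordered two-point function is the $\beta$-antiperiodic function of $t$ given
by
\[
g_{N,\beta}(t,x)=N^{-d}\sum_{\xi}e^{ix\cdot\xi}\,\varepsilon(\xi)^{2k}
\frac{e^{-t\varepsilon(\xi)}}{1+e^{-\beta\varepsilon(\xi)}},\qquad0<t<\beta .
\]
Here $\xi$ runs over $(2\pi/N)\Z^d/2\pi\Z^d$. Write $|t|_\beta=\dist(t,\beta\Z)$.

\begin{lem}\label{decay:lem}
If $4k>d+5$, then uniformly in $N$ and $\beta$,
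\begin{equation}\label{decay:eq}
\sum_x\int_0^\beta(1+|t|_\beta)^2|g_{N,\beta}(t,x)|\,dt\le C .
\end{equation}
\end{lem}

\begin{proof}
For $t\ne0$ put $f_t(E)=\operatorname{sgn}(t)E^{2k}e^{-tE}$ if $tE>0$, and
$f_t(E)=0$ otherwise. Let $g(t,x)$, $x\in\Z^d$, be the Fourier coefficients of
$f_t\circ\varepsilon$. Summing a geometric series and using Poisson summation, we
find that
\[
g_{N,\beta}(t,x)=\sum_{n\in\Z}\sum_{z\in\Z^d}(-1)^ng(t+n\beta,x+Nz).
\]
Since $|t|_\beta\le|t+n\beta|$, it suffices to show that
$(1+|t|)^2\sum_x|g(t,x)|$ is integrable over $\R$.

Let $T=1+|t|$ and $r=[d/2]+1$, so that $r\le2k$. On the range of $\varepsilon$ we
have $|f_t^{(j)}(E)|\le CT^{j-2k}e^{-T|E|/2}$ for $j\le r$. Zero is a regular
value of $\varepsilon$, so $\int e^{-T|\varepsilon(\xi)|}d\xi\le C/T$. Hence the
derivatives of $f_t\circ\varepsilon$ of order $j\le r$ have $L^2$-norm at most
$CT^{j-2k-1/2}$. By the Cauchy--Schwarz inequality and Parseval's identity,
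\[
\sum_x|g(t,x)|\le CT^{d/2}\Bigl(\sum_x\bigl(1+|x|/T\bigr)^{2r}|g(t,x)|^2\Bigr)^{1/2}
\le CT^{(d-1)/2-2k}.
\]
The exponent is less than $-3$ exactly when $4k>d+5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model:thm}]
We use the path $H_s=H_\varepsilon+s\lambda V$. Condition (2) of
Theorem~\ref{inertia:thm} holds because $\beta/N^d\to\infty$. The inertia equals
$\lambda^2\mu(s\lambda)$, where
\[
\mu(\lambda)=N^{-d}\int_0^\beta\frac{1-\cos\nu t}{\nu^2}\,\langle V(t);V\rangle_\lambda\,dt,
\qquad\nu=2\pi/\beta,
\]
and the expectation and evolution refer to $H_\varepsilon+\lambda V$. For fixed
$N$ and $\beta$ the function $\mu$ is real analytic on $\R$. By Dyson's
expansion, its $n$th Taylor coefficient at zero is
\[
\mu_n=\frac{(-1)^n}{n!\,N^d}\int_{[0,\beta)^{n+1}}\frac{1-\cos\nu t}{\nu^2}
\langle\mathsf T\,V(t);V(0);V(t_1);\dots;V(t_n)\rangle_0\,dt\,dt_1\cdots dt_n .
\]
The anticommutators of the fields $\phi,\phi^*$ are scalars. So, up to a
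constant, $v$ is a finite combination of normally ordered even products of these
fields. Expand each $V$ accordingly and apply Proposition~\ref{tree:prop}.

Every tree on the $n+2$ vertices contains a path between the vertices at times
$t$ and $0$. Therefore
\[
\frac{1-\cos\nu t}{\nu^2}\le\frac12|t|_\beta^2\le\prod_{\text{edges}}(1+|t'-t''|_\beta)^2,
\]
where $t',t''$ are the times at the ends of an edge. Now sum over positions and
integrate over times, starting from the leaves of the tree. By \eqref{decay:eq},
each of the $n+1$ edges contributes a bounded factor. The remaining sum over the
position of the vertex at time $0$ cancels $N^{-d}$. There are $(n+2)^n$ trees,
so
\[
|\mu_n|\le\frac{(n+2)^n}{n!}\,C^{n+2}\le C_1^{n+1},
\]
with $C_1$ independent of $N$ and $\beta$. By analyticity, $\mu(\lambda)$ is the
sum of its Taylor series for real $\lambda$ with $|\lambda|<1/C_1$. Hence
$\mu(\lambda)\le2C_1$ for $|\lambda|\le\lambda_0:=1/(2C_1)$.

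Thus condition (1) of Theorem~\ref{inertia:thm} holds with $M=2C_1\lambda^2$.
That theorem now shows that every limit point is a ground state and satisfies
\eqref{main:eq}.
\end{proof}

\end{document}
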